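\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}

\newenvironment{thm}{\subsection{}\textbf{Theorem.}\em}{\smallskip}
\newenvironment{prop}{\subsection{}\textbf{Proposition.}\em}{\smallskip}
\newenvironment{lem}{\subsection{}\textbf{Lemma.}\em}{\smallskip}
\newenvironment{cor}{\subsection{}\textbf{Corollary.}\em}{\smallskip}
\newenvironment{defn}{\subsection{}\textbf{Definition.}\em}{\smallskip}
\newenvironment{eg}{\subsection{}\textbf{Example.}}{\smallskip}
\newenvironment{pf}{\noindent\textbf{Proof.}}{\hfill$\Box$\medskip}

\newcommand\bbC{\mathbb C}
\newcommand\bbM{\mathbb M}
\newcommand\bbN{\mathbb N}
\newcommand\bbT{\mathbb T}
\newcommand\bbZ{\mathbb Z}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cH{\mathcal H}
\newcommand\cL{\mathcal L}
\newcommand\cU{\mathcal U}
\newcommand\cV{\mathcal V}
\newcommand\cY{\mathcal Y}
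\newcommand\cZ{\mathcal Z}
\newcommand\bofh{\mathcal B(\mathcal H)}
\newcommand\fc{\mathfrak c}
\newcommand\step[1]{\medskip\noindent\textsc{Step #1.}\ }

\begin{document}

\title{A Brown--Pearcy theorem for multilinear polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cH$ be a complex, separable, infinite-dimensional Hilbert space. We determine the set of values on $\bofh$ of every non-zero multilinear polynomial $f$ in non-commuting variables. If $f=gh-hg$ for some polynomials $g$ and $h$, this is the set of commutators described by Brown and Pearcy. In every other case it is all of $\bofh$. We also prove that an arbitrary polynomial is surjective on $\bofh$ whenever its leading form is not a sum of two products.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction} \label{section1}

\subsection{}
In what follows, $\cH$ is a complex, separable, infinite-dimensional Hilbert space and $\bofh$ is its algebra of bounded operators. We write $[A,B]:=AB-BA$ and, for $\Omega\subseteq\bofh$,
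\[
\fc(\Omega):=\{[A,B]: A,B\in\Omega\}. \]
A complex matrix is a commutator exactly when its trace vanishes~\cite{AM}. On $\cH$ the trace is replaced by an obstruction of an analytic nature. Wintner~\cite{Wintner} and Wielandt~\cite{Wielandt} showed that $I\notin\fc(\bofh)$, and Wielandt's proof works in every unital Banach algebra. Brown and Pearcy~\cite{BP} then proved that this obstruction, applied in the Calkin algebra, is the only one (see Theorem~\ref{BP} below).

Much of the later work restricts the arguments $A$ and $B$. Marcoux, Radjavi and Zhang studied $\fc(\Omega)$ when $\Omega$ consists of the idempotents~\cite{MRZ1} or of the square-zero operators~\cite{MRZ2}, and Liu~\cite{Liu} recently proved that every compact operator is a commutator of compact operators. The sets which arise are invariant under similarity. As is stressed in~\cite{MRZ2}, such sets can rarely be described exactly, and one usually settles for their norm-closures. Here we vary the polynomial instead of its arguments, and we obtain an exact description.

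\subsection{}
By a \textbf{polynomial} we mean an element $f$ of a free algebra $\bbC\langle x_1,\dots,x_m\rangle$. Its set of \textbf{values} is
\[
f(\bofh):=\{f(A_1,\dots,A_m): A_1,\dots,A_m\in\bofh\}. \]
We say that $f$ is \textbf{multilinear} in a set $S$ of variables if it is a linear combination of orderings of $S$. The \textbf{leading form} of $f$ is its homogeneous component of highest degree.

The description of the values of multilinear polynomials on $\bbM_n(\bbC)$ is known as the L'vov--Kaplansky problem; see the survey~\cite{KMRY}. In infinite dimensions, Vitas~\cite{Vitas} showed that every non-zero multilinear polynomial is surjective on a unital algebra having a surjective inner derivation. This applies to the algebra of \emph{all} linear maps on an infinite-dimensional vector space. By the Wintner--Wielandt theorem it never applies to a Banach algebra. For $\bofh$, the closest results known to us concern sums of values: every operator is a sum of two commutators~\cite{Halmos}, and Bre\v{s}ar~\cite{Bresar} obtained Waring-type theorems for general polynomials (see also~\cite{BS}).

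Our main result solves the L'vov--Kaplansky problem for $\bofh$. It shows that the Wintner--Wielandt theorem is the only obstruction to solving a multilinear equation in bounded operators.

\begin{thm} \label{main}
Let $f$ be a non-zero multilinear polynomial of positive degree.
\begin{enumerate}
\item[(a)] If $f=[g,h]$ for some polynomials $g$ and $h$, then $f(\bofh)=\fc(\bofh)$.
\item[(b)] In every other case, $f(\bofh)=\bofh$.
\end{enumerate}
\end{thm}

For instance, every operator has the form $[A,[B,C]]+[B,[A,C]]$, although this expression has trace zero on matrices of every size.

The central step of the proof does not use multilinearity. We call a polynomial a \textbf{sum of two products} if it equals $g_1h_1+g_2h_2$, where $g_1,h_1,g_2,h_2$ are (possibly zero) polynomials without constant term.

\begin{thm} \label{general}
Let $f$ be a non-constant polynomial whose leading form is not a sum of two products. Then $f(\bofh)=\bofh$.
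\end{thm}

The commutator itself shows that ``two'' cannot be replaced by ``one''.

\subsection{}
Theorem~\ref{general} is proved in Section~\ref{section2}. We construct a zero of the leading form at which its derivative is surjective, and then argue as in Graves' open mapping theorem~\cite{Graves}. The zero is assembled from finite strings of matrices, which are a matrix version of the truncated point modules of Artin, Tate and Van den Bergh~\cite{ATV}. These strings are joined into a tree by means of isometries with orthogonal ranges.

Section~\ref{section3} treats multilinear polynomials which are not sums of commutators, using weighted shifts that commute up to scalars. Section~\ref{section4} deals with the remaining polynomials, namely those which are both sums of commutators and sums of two products. Some consequences appear in Section~\ref{section5}.

We shall rely on the following two results.

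\begin{thm} \label{BP} \emph{\textbf{(Brown and Pearcy~\cite{BP})}}
An operator belongs to $\fc(\bofh)$ if and only if it is not of the form $\lambda I+K$ with $\lambda\neq0$ and $K$ compact.
\end{thm}

The \textbf{inner rank} of an $m\times m$ matrix $F$ of polynomials is the least $r$ for which $F$ is the product of an $m\times r$ matrix and an $r\times m$ matrix of polynomials.

\begin{thm} \label{CA} \emph{\textbf{(Cohn~\cite{Cohn}, Amitsur~\cite{Amitsur})}}
If $F$ has inner rank at least $r$, then there exist $n\ge 1$ and a tuple $B$ of $n\times n$ matrices such that $F(B)$ has rank at least $rn$.
\end{thm}

Indeed, $F$ has a full $r\times r$ submatrix, and this submatrix is invertible over the free field~\cite[Chapters 5 and 7]{Cohn}. It is therefore invertible at some tuple of matrices~\cite{Amitsur}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Polynomials which are not sums of two products} \label{section2}

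\subsection{} \label{setup}
In this section $\varphi=\sum_w c_w w$ is a homogeneous polynomial of degree $d\geq2$ in $x_1,\dots,x_m$ which is not a sum of two products. Its derivative at $A\in\bofh^m$ is the map
\[
D_A\varphi(X)=\sum_{w=ux_iv}c_w\,u(A)X_i\,v(A),\qquad X\in\bofh^m, \]
where the sum runs over all words $w$ and all their factorisations of the indicated form. We write $|u|$ for the length of a word $u$.

Define polynomials $F_{ij}$, $\varphi_i$ and $\varphi^j$ by
\[
\varphi=\sum_{i,j}x_iF_{ij}x_j=\sum_i x_i\varphi_i=\sum_j\varphi^jx_j. \]
A polynomial of this form is a sum of two products exactly when $F:=[F_{ij}]$ has inner rank at most two. By Theorem~\ref{CA}, we may therefore fix $n\ge 1$ and $B\in\bbM_n(\bbC)^m$ such that $F(B)$ has rank at least $3n$.

A \textbf{string} is a finite sequence $a=(a^s)_s$ in $\bbM_n(\bbC)^m$, indexed by an interval of integers. We regard $a_i^s$ as a map from $E_{s-1}$ to $E_s$, where each $E_s$ is a copy of $\bbC^n$. A homogeneous polynomial of degree $k$ is evaluated on $k$ consecutive terms of $a$ by the rule
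\[
x_{i_1}x_{i_2}\cdots x_{i_k}\mapsto a_{i_1}^{s+k}a_{i_2}^{s+k-1}\cdots a_{i_k}^{s+1}:E_s\to E_{s+k}. \]
A \textbf{window} consists of $d-1$ consecutive terms of a string.

\begin{defn}
A window is \textbf{regular} if
\begin{enumerate}
\item[(a)] the column $(\varphi_i)_i$, evaluated on it, is injective;
\item[(b)] the row $(\varphi^j)_j$, evaluated on it, is surjective; and
\item[(c)] $F$, evaluated on its last $d-2$ terms, has rank greater than $2n$.
\end{enumerate}
For $L\geq d-1$, let $\cZ_L$ be the set of strings of length $L$ all of whose windows are regular, and such that $\varphi$ vanishes on any $d$ consecutive terms.
\end{defn}

If the last window of one such string is the first window of another, we may glue them along that window, and the result again belongs to some $\cZ_L$. Until the end of Proposition~\ref{transverse}, ``open'' refers to the Zariski topology.

\begin{lem} \label{irreducible}
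Each $\cZ_L$ is a non-empty irreducible variety. The restriction of strings to a subinterval of length $L'\geq d-1$ is an open map from $\cZ_L$ to $\cZ_{L'}$.
\end{lem}

\begin{pf}
Let $\cY$ be the set of strings $(a^1,\dots,a^d)$ on which $\varphi$ vanishes, whose first window satisfies (a), and whose last window satisfies (b). To see that $\cY\neq\varnothing$, take $a^2=\dots=a^{d-1}=B$, and choose the column $a^1$ so that $F(B)a^1$ is injective. The row vectors which annihilate $F(B)a^1$ form a subspace of codimension $n$, whose image under $F(B)$ has dimension at least $2n$. We may thus choose the $n$ rows of $a^d$ in this subspace so that $a^dF(B)$ has rank $n$.

The equation $\varphi=0$ is linear in $a^d$, and it has constant rank where (a) holds. Hence $\cY$ is open in a vector bundle over an open set of first windows. The same is true for last windows. So $\cY$ is irreducible, and both of its projections to the space of windows are open. Each of (a), (b) and (c) defines a non-empty open set of windows, and it follows that $\cZ_d\neq\varnothing$.

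In the same way, $\cZ_{L+1}$ is open in a vector bundle over $\cZ_L$, whichever end term we delete. By induction, $\cZ_{L+1}$ is irreducible if it is non-empty, and the restriction maps are open. Finally, the last windows of elements of $\cZ_L$ and the first windows of elements of $\cZ_d$ form non-empty open sets. These sets meet, and gluing gives $\cZ_{L+1}\neq\varnothing$.
\end{pf}

\subsection{} \label{delta}
Let $K\geq d$, and let $a,b\in\cZ_{K+d-1}$ be indexed by $2-d\leq s\leq K$. Given matrices $X_i^r:E_{r-1}\to E_r$ for $1\leq r\leq K-d+1$, and taking $X_i^r=0$ for all other $r$, set
\[
Y^s:=\sum_{w=ux_iv}c_w\,u(b)\,X_i^{s-|u|}\,v(a)\ :\ E_{s-d}\to E_s. \]
Note that $Y^s=0$ unless $1\leq s\leq K$. We call the pair $(b,a)$ \textbf{transverse} if the linear map
\[
\Delta_{b,a}:(X_i^r)_{i,r}\mapsto(Y^1,\dots,Y^K) \]
is surjective. This is an open condition on $(b,a)$.

The next result is the only place where we need the rank of $F$ to exceed $2n$.

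\begin{prop} \label{transverse}
There exist $K\geq d$ and $a\in\cZ_{K+d-1}$ such that $(a,a)$ is transverse.
\end{prop}

\begin{pf}
\step{one}
Under the pairing $\sum_s\mathrm{tr}(Z^sY^s)$, the annihilator of the range of $\Delta_{a,a}$ consists of the solutions $(Z^1,\dots,Z^K)$ of the system
\begin{equation} \label{cycle}
\sum_{w=ux_iv}c_w\,v(a)\,Z^{r+|u|}\,u(a)=0,\qquad 1\leq i\leq m,\quad 1\leq r\leq K-d+1,
\end{equation}
in which $i$ is held fixed in each sum. The equations with index $r$ involve only $Z^r,\dots,Z^{r+d-1}$ and $a^{r-d+1},\dots,a^{r+d-1}$. The terms with $u$ empty add up to $\varphi_i(a)Z^r$, and those with $v$ empty add up to $Z^{r+d-1}\varphi^i(a)$. By regularity, each of $Z^r$ and $Z^{r+d-1}$ is thus determined by the other $d-1$ unknowns.

Let $\delta_K$ be the least dimension of the solution space of~\eqref{cycle} as $a$ ranges over $\cZ_{K+d-1}$. It is attained on a non-empty open set. A solution of length $K+1$ is determined by its first $K$ entries, so Lemma~\ref{irreducible} gives $\delta_{K+1}\leq\delta_K$.

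\step{two}
Suppose that $\delta_{K+1}=\delta_K$. Let $\cU$ be the non-empty open set of strings in $\cZ_{K+d}$ which attain $\delta_{K+1}$, and which attain $\delta_K$ once their last term is deleted. For these strings, every solution of length $K$ extends to one of length $K+1$. We claim that $Z^{K+1}=0$ for every solution associated with a string $a\in\cU$.

Fix $Z^1,\dots,Z^K$ and the terms $a^s$ with $s\leq K$. Let $\xi=a^{K+1}$ vary in the space $\cV$ of $n\times mn$ matrices which annihilate the column $(\varphi_i)_i$ of the preceding window. For $\xi$ in a non-empty open subset of $\cV$ the string remains in $\cU$, and so there is an extension $Z^{K+1}(\xi)$. The equations with $r=K-d+2$ now read
\[
Z^{K+1}(\xi)\,\xi F=O. \]
Here $F$ is evaluated on $a^{K-d+3},\dots,a^K$, and the $n\times mn$ matrix $O$ does not depend on $\xi$. Thus every row of $O$ lies in the row space of $\xi F$.

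As $\xi$ ranges over $\cV$, the $n$ rows of $\xi F$ range independently over a space of dimension at least $\mathrm{rank}\,F-n>n$. No non-zero vector lies in the span of a generic $n$-tuple from such a space, and so $O=0$. Since $\xi F$ is the surjective row $(\varphi^j)_j$, the claim follows.

\step{three}
The sequence $(\delta_K)_K$ is eventually constant. Hence, for large $K$ and generic $a$, Step two shows that the last $d-1$ entries of every solution vanish. By Step one, the whole solution vanishes.
\end{pf}

From now on we fix such a $K$, and we set $\ell:=K+d-1$. The transverse pairs form a non-empty Zariski open subset of $\cZ_\ell\times\cZ_\ell$. We next produce a large supply of strings which return to their starting window.

\begin{lem} \label{loops}
There exist an integer $N>2d$, a window $\sigma$, a set $\mathcal I\subseteq\{1,\dots,N\}$ and a compact set $\cC\subseteq\cZ_{N+d-1}$ of strings indexed by $2-d\leq s\leq N$, with the following properties.
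\begin{enumerate}
\item[(a)] Every element of $\cC$ begins and ends with $\sigma$.
\item[(b)] If $p\in\mathcal I$, then $[p-\ell,p+\ell]\subseteq[2,N]$.
\item[(c)] For all $p,q\in\bbZ$ there is $k_0\in[N,2N)$ such that $p+k$ and $q+k$ belong to $\mathcal I$ modulo $N$ whenever $k_0\leq k\leq k_0+d-2$.
\item[(d)] For each $M\geq1$ there are $\gamma_1,\dots,\gamma_M\in\cC$ with this property: if $\alpha\neq\beta$ and $p,q\in\mathcal I$, then any length $\ell$ substrings of $\gamma_\beta$ and $\gamma_\alpha$, indexed within $[q-\ell,q+\ell]$ and $[p-\ell,p+\ell]$ respectively, form a transverse pair.
\end{enumerate}
\end{lem}

\begin{pf}
Call $a\in\cZ_\ell$ a \textbf{connector} if $(a,a)$ is transverse. Note that $\Delta_{a,a}$ is the derivative of the $K$ values of $\varphi$ on $a$ with respect to the terms lying strictly between the first and last windows. By the implicit function theorem, any small perturbation of these two windows is realised by a connector close to $a$.

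The set of pairs of end windows of connectors is therefore constructible, and it has non-empty Euclidean interior. So it contains a non-empty Zariski open set $\mathcal O$. Choose $\sigma$ such that both $\{\tau:(\sigma,\tau)\in\mathcal O\}$ and $\{\tau:(\tau,\sigma)\in\mathcal O\}$ are non-empty.

Fix $L>8d\ell$. By Lemma~\ref{irreducible}, there is $\mu\in\cZ_L$ whose first and last windows lie in these two sets, respectively. Gluing a connector to each end of $\mu$, we obtain a string $\gamma$ which begins and ends with $\sigma$. Index it by $[2-d,N]$. Then $\mu$ occupies a subinterval $J$ of $[2,N]$, and $N-L\leq2\ell$.

Let $\mathcal I:=\{p:[p-\ell,p+\ell]\subseteq J\}$. This set omits at most $4\ell$ residues modulo $N$. In (c), at most $8(d-1)\ell<N$ residues of $k_0$ are thereby excluded, so (b) and (c) hold.

Let $\cC$ be a compact Euclidean neighbourhood of $\gamma$ in the set of elements of $\cZ_{N+d-1}$ which begin and end with $\sigma$. By the first paragraph, every $\mu'\in\cZ_L$ close to $\mu$ is the restriction to $J$ of an element of $\cC$. Each of the finitely many requirements in (d) defines a non-empty Zariski open subset of the irreducible variety $\cZ_L^M$. Their intersection is dense in the Euclidean topology, and so it contains points arbitrarily close to $(\mu,\dots,\mu)$. This proves (d).
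\end{pf}

\begin{prop} \label{submersion}
There exists $A\in\bofh^m$ such that $\varphi(A)=0$ and $D_A\varphi$ has a bounded linear right inverse.
\end{prop}

\begin{pf}
Let $M$ be a large integer, and choose $\gamma_1,\dots,\gamma_M$ as in Lemma~\ref{loops}. The letter $C$ will denote various constants which do not depend on $M$.

\step{one}
Let $S_1,\dots,S_M$ be isometries on a separable, infinite-dimensional Hilbert space $\cL$ such that $\sum_\alpha S_\alpha S_\alpha^*=I$. Identify $\cH$ with $\bigoplus_{p\in\bbZ/N\bbZ}\cH_p$, where $\cH_p=\bbC^n\otimes\cL$. Let $P_\alpha$ be the projection which acts as $I\otimes S_\alpha S_\alpha^*$ on each summand. Define $A_i$ by letting it map $\cH_{p-1}$ to $\cH_p$ via
\[
M^{-1/2}\sum_\alpha(\gamma_\alpha)_i^1\otimes S_\alpha\quad(p=1),\qquad\qquad
\sum_\alpha(\gamma_\alpha)_i^p\otimes S_\alpha S_\alpha^*\quad(2\leq p\leq N). \]
We refer to the passage from $\cH_0$ to $\cH_1$ as the \textbf{junction}. On the $d-1$ passages which precede the junction, $A$ is just $\sigma\otimes I$.

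Let $g$ be homogeneous of degree at most $d$. The restriction of $g(A)$ to a summand is then
\begin{equation} \label{values}
M^{-1/2}\sum_\alpha g(\gamma_\alpha)\otimes S_\alpha\qquad\text{or}\qquad\sum_\alpha g(\gamma_\alpha)\otimes S_\alpha S_\alpha^*,
\end{equation}
according as the junction is crossed or not, with $g$ evaluated on the appropriate terms of $\gamma_\alpha$. In particular, $\varphi(A)=0$. Since $\cC$ is compact, we also have $\|A_i\|\leq C$, and the column $\Gamma_p:=(\varphi_i(A)|_{\cH_p})_i$ satisfies $\Gamma_p^*\Gamma_p\geq C^{-1}I$.

Say that an operator has \textbf{type} $(p,q)$ if it maps $\cH_p$ into $\cH_q$ and vanishes on the other summands. Set
\[
\Lambda_{p,i}:=(\Gamma_p^*\Gamma_p)^{-1}\big(\varphi_i(A)|_{\cH_p}\big)^*, \]
regarded as an operator of type $(p+d-1,p)$. Then $\|\Lambda_{p,i}\|\leq C$, and $\sum_i\Lambda_{p,i}\varphi_i(A)$ is the projection onto $\cH_p$. Moreover,~\eqref{values} shows that $\|\Lambda_{p,i}P_\alpha\|\leq CM^{-1/2}$ if $\Gamma_p$ crosses the junction, and that $\Lambda_{p,i}$ commutes with $P_\alpha$ if it does not.

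\step{two}
Let $Y$ have type $(p,q)$, and put $X_i:=Y\Lambda_{p,i}$. Then
\[
Y-D_A\varphi(X)=-\sum_{w=ux_iv,\ |u|\geq1}c_w\,u(A)\,Y\Lambda_{p,i}\,v(A). \]
The term indexed by $ux_iv$ has type $(p+|u|,q+|u|)$, where $1\leq|u|\leq d-1$. Choose $k_0$ as in Lemma~\ref{loops}(c), and apply the same procedure to each new term until its type has advanced by at least $k_0$.

We obtain a tuple $X'$, depending boundedly and linearly on $Y$, such that $Y-D_A\varphi(X')$ is a sum of at most $C$ terms of the form $c\,UYV$ with $|c|\leq C$. Each term has type $(p+k,q+k)$ for some $k_0\leq k\leq k_0+d-2$. Here $U$ is a word of length $k$ in $A$, restricted to $\cH_q$, and
\[
V=V_1V_2\cdots V_l,\qquad V_j=\Lambda_{s_{j-1},i_j}\,v_j(A),\qquad p=s_0<s_1<\dots<s_l=p+k, \]
where $V_j$ has type $(s_j,s_{j-1})$.

\step{three}
We claim that, for all $\alpha$ and $\beta$,
\begin{equation} \label{spread}
\|P_\beta UYVP_\alpha\|\leq CM^{-1}\|Y\|.
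\end{equation}
Since $k\geq N$, the word $U$ crosses the junction, and its factors after the last crossing commute with $P_\beta$. Hence $\|P_\beta U\|\leq CM^{-1/2}$.

Let $t$ be the largest multiple of $N$ which is less than $s_l$. Then $t\geq p$, so there is $j$ with $s_{j-1}\leq t<s_j$. As $s_l-t\in\mathcal I$, the operators $v_j(A)$ and $V_{j+1},\dots,V_l$ involve only passages lying strictly between this junction and the next one. They therefore commute with $P_\alpha$. On the other hand, $\Gamma_{s_{j-1}}$ crosses the junction. Hence $\|VP_\alpha\|\leq CM^{-1/2}$, and~\eqref{spread} follows.

\step{four}
Let $W$ have type $(p',q')$ with $p',q'\in\mathcal I$, and let $\alpha\neq\beta$. We show that $P_\beta WP_\alpha$ lies in the range of $D_A\varphi$. Let $a$ be the substring of $\gamma_\alpha$ of length $\ell$ which starts at index $p'+1$, and let $b$ be the substring of $\gamma_\beta$ of length $\ell$ which starts at index $q'+1-d$. Neither involves the junction, and $(b,a)$ is transverse.

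In the notation of Paragraph~\ref{delta}, the entry $Y^1$ now corresponds to operators of type $(p',q')$. On tuples $(X_i^r)$ with entries in $\bbM_n(\bbC)\otimes S_\beta\cB(\cL)S_\alpha^*$, placed between the corresponding summands of $\cH$, the map $D_A\varphi$ acts as $\Delta_{b,a}\otimes\mathrm{id}$. We apply a right inverse of $\Delta_{b,a}$, tensored with the identity, to $(P_\beta WP_\alpha,0,\dots,0)$. This gives a preimage of $P_\beta WP_\alpha$ which depends boundedly and linearly on $W$. The bound may depend on $M$; this will not matter.

Doing this for each term $W=c\,UYV$ and all $\alpha\neq\beta$, we are left with the errors $\sum_\alpha P_\alpha WP_\alpha$. By~\eqref{spread} and the orthogonality of the $P_\alpha$, each has norm at most $CM^{-1}\|Y\|$.

An arbitrary $Y\in\bofh$ is a sum of $N^2$ operators of the various types. We have thus found a bounded linear map $R_0:\bofh\to\bofh^m$ such that
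\[
\|\mathrm{id}-D_A\varphi\circ R_0\|\leq CM^{-1}. \]
For $M>C$, the map $D_A\varphi\circ R_0$ is invertible, and the result follows.
\end{pf}

\subsection{Proof of Theorem~\ref{general}}
Let $\varphi$ be the leading form of $f$ and let $d$ be its degree. The case $d=1$ is clear. For $d\geq2$, take $A$ from Proposition~\ref{submersion}, and let $R$ be a bounded linear right inverse of $D_A\varphi$. Given $T\in\bofh$ and $t>0$, put
\[
G_t(Y):=Y-t^{-d}\big(f(t(A+RY))-T\big). \]
As $t\to\infty$, the maps $G_t$ and their derivatives converge uniformly on bounded sets to $G(Y):=Y-\varphi(A+RY)$ and its derivative. Both $G$ and its derivative vanish at $0$. Hence, for small $\rho>0$ and large $t$, the map $G_t$ is a strict contraction of the ball $\{\|Y\|\leq\rho\}$ into itself. Its fixed point satisfies $f(t(A+RY))=T$. \hfill$\Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Multilinear polynomials which are not sums of commutators} \label{section3}

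\subsection{}
In this section $f$ is multilinear in $x,y_1,\dots,y_{d-1}$, where $d\geq2$, and $f$ is not a sum of commutators of polynomials. Write $f=\sum c_{u,v}\,uxv$. Two monomials $uxv$ are cyclic rotations of one another exactly when they give the same word $\pi=vu$. Our hypothesis therefore says that
\[
\sum_{vu=\pi_0}c_{u,v}\neq0\qquad\text{for some ordering $\pi_0$ of $y_1,\dots,y_{d-1}$.} \]

Assign to each $y_i$ a positive integer $n_i$, and let $n(u)$ be the sum of the integers assigned to the letters of $u$. For an ordering $\pi=v'y_iu'$, put $\nu_i(\pi):=n(u')$. For $\tau\in\bbC^{d-1}$, write $\tau^{\nu(\pi)}:=\prod_i\tau_i^{\nu_i(\pi)}$, and define the commutative polynomials
\[
p_\pi(z):=\sum_{vu=\pi}c_{u,v}\,z^{n(u)},\qquad p(\tau,z):=\sum_\pi\tau^{\nu(\pi)}p_\pi(z). \]

\begin{lem} \label{simple}
The integers $n_i$ and a point $\tau\in\bbT^{d-1}$ can be chosen so that $p(\tau,1)\neq0$ and $p(\tau,\cdot)$ has no multiple zero on the unit circle $\bbT$.
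\end{lem}

\begin{pf}
Let $u_0$ be the longest word $u$ contributing a non-zero term to $p_{\pi_0}$. If $u_0$ is empty, then $p_{\pi_0}$ is a non-zero constant, and we take all $n_i=1$. Otherwise, assign a large integer to the first letter of $u_0$ and assign $1$ to every other letter. Only the top exponent of $p_{\pi_0}$ depends on the large integer, so we can arrange that $p_{\pi_0}'$ has no zero on $\bbT$. In either case $p_{\pi_0}$ has no multiple zero on $\bbT$.

The vectors $\nu(\pi)$ are distinct. The intervals $[\nu_i(\pi),\nu_i(\pi)+n_i]$ partition $[0,\sum_in_i]$, and integrating $t^2$ over them shows that $\sum_in_i(\nu_i(\pi)+n_i/2)^2$ is independent of $\pi$. Thus the vectors $\nu(\pi)$ lie on an ellipsoid, and no three of them are collinear.

View $p$ as a Laurent polynomial in $\tau$ over the field $\bbC(z)$. We claim that it has no repeated factor. Suppose that $p=q^2w$, where $q$ is not a monomial. The Newton polytope of $p$ is the Minkowski sum of those of $q$, $q$ and $w$. Its edge graph is connected, so one of its edges has endpoints which correspond to different vertices of the polytope of $q$. Up to a monomial, the part of $p$ supported on this edge is a polynomial in one variable with a repeated non-zero root. But it has only two terms, which is impossible in characteristic zero.

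Now factor $p$ in $\bbC[\tau,z]$. By the claim, the irreducible factors which involve both $\tau$ and $z$ are not repeated. The product of the factors which involve only $z$ divides $p_{\pi_0}$, and so it has no multiple zero on $\bbT$. Also $p(\cdot,1)\neq0$, because $p_{\pi_0}(1)\neq0$. The conclusion therefore holds for all $\tau$ outside the zero sets of finitely many non-zero polynomials (namely $p(\cdot,1)$ and suitable discriminants and resultants). These sets cannot cover $\bbT^{d-1}$.
\end{pf}

\subsection{}
Fix these choices, and write $p(z):=p(\tau,z)$. Let $\cL$ be a separable, infinite-dimensional Hilbert space. Define unitary operators $a_1,\dots,a_{d-1}$ on $\ell^2(\bbZ)\otimes\cL$ by
\[
a_i(e_s\otimes\xi):=\tau_i^s\,e_{s+n_i}\otimes\xi. \]
These operators commute up to scalar factors. Put $\Phi(X):=\sum c_{u,v}\,u(a)Xv(a)$.

\begin{lem} \label{diagonal}
Let $\lambda\in\bbC$, and let $D_s\in\cB(\cL)$ satisfy $\sum_{s\in\bbZ}\|D_s\|<\infty$. Then $\bigoplus_s(\lambda I+D_s)$ lies in the range of $\Phi$.
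\end{lem}

\begin{pf}
Given a bounded sequence $(Y_t)_t$ in $\cB(\cL)$, define
\[
X(e_{t+n_1+\dots+n_{d-1}}\otimes\xi):=(\tau_1\cdots\tau_{d-1})^{-t}\,e_t\otimes Y_t\xi. \]
Then $u(a)Xv(a)$ maps $e_s\otimes\xi$ to $\tau^{\nu(vu)}e_s\otimes Y_{s-n(u)}\xi$. Hence $\Phi(X)=\bigoplus_s(p(S)Y)_s$, where $S$ is the shift on sequences given by $(SY)_s=Y_{s-1}$.

Let $\delta_0$ be the unit mass at $0$. The equation $(S-\zeta)^kG=\delta_0$ has a summable solution if $|\zeta|\neq1$. If $|\zeta|=1$ and $k=1$, it has a bounded solution, namely a one-sided geometric sequence. By Lemma~\ref{simple} and the partial fraction expansion of $1/p$, there is $G\in\ell^\infty(\bbZ)$ with $p(S)G=\delta_0$. It remains to take
\[
Y_t:=\frac{\lambda}{p(1)}I+\sum_sG(t-s)D_s. \]
\end{pf}

The next lemma is a standard use of the essential numerical range; compare~\cite{AS, FSW}.

\begin{lem} \label{split}
Every $T\in\bofh$ is unitarily equivalent to an operator matrix $[T_{\alpha\beta}]_{\alpha,\beta=0}^1$ on $(\ell^2(\bbZ)\otimes\cL)^{(2)}$ for which both $T_{00}$ and $T_{11}$ have the form described in Lemma~\ref{diagonal}.
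\end{lem}

\begin{pf}
Let $\lambda$ belong to the essential numerical range of $T$. Every subspace of finite codimension then contains unit vectors $\eta$ with $\langle T\eta,\eta\rangle$ arbitrarily close to $\lambda$~\cite{FSW}. We may therefore choose unit vectors $\eta_k$ inductively so that $|\langle T\eta_k,\eta_k\rangle-\lambda|\leq2^{-k}$ and so that the spaces $\cF_k:=\mathrm{span}\{\eta_k,T\eta_k,T^*\eta_k\}$ are mutually orthogonal. For the latter, it suffices to take $\eta_k$ orthogonal to $\cF_j+T\cF_j+T^*\cF_j$ for all $j<k$. Let
\[
\cH^1:=\bigoplus_{k\text{ odd}}\bbC\eta_k\ \oplus\bigoplus_{k\text{ even}}(\cF_k\ominus\bbC\eta_k),\qquad\cH^0:=(\cH^1)^\perp. \]
If $k\equiv\alpha\pmod2$, then $\eta_k\in\cH^\alpha$ and $\cF_k\ominus\bbC\eta_k\subseteq\cH^{1-\alpha}$. So $\bbC\eta_k$ reduces the compression $T_{\alpha\alpha}$ of $T$ to $\cH^\alpha$.

Partition the indices $k\equiv\alpha\pmod 2$ into infinite sets $I_s$, $s\in\bbZ$. For $s\neq0$, let the $s^{th}$ summand of $\cH^\alpha$ be the closed span of $\{\eta_k:k\in I_s\}$, and let the summand with index $0$ be what remains. All of these summands are infinite-dimensional, and they reduce $T_{\alpha\alpha}$. For $s\neq0$, the restriction of $T_{\alpha\alpha}-\lambda I$ to the $s^{th}$ summand has norm at most $\sum_{k\in I_s}2^{-k}$.
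\end{pf}

\begin{thm} \label{noncyclic}
If a multilinear polynomial $f$ of positive degree is not a sum of commutators, then $f(\bofh)=\bofh$.
\end{thm}

\begin{pf}
We may assume that $d\geq2$. Write $T=[T_{\alpha\beta}]$ as in Lemma~\ref{split}. For $R>1$, substitute $a_i\oplus R^{2^i}a_i$ for $y_i$, and substitute $[X_{\alpha\beta}]$ for $x$. The equation $f=T$ splits into four equations $\Phi_{\alpha\beta}(X_{\alpha\beta})=T_{\alpha\beta}$. Both $\Phi_{00}$ and $\Phi_{11}$ are non-zero multiples of $\Phi$, so Lemma~\ref{diagonal} solves the two diagonal equations.

For $J\subseteq\{1,\dots,d-1\}$, let $a_J$ be the product of the $a_i$ with $i\in J$, taken in increasing order, and let $e(J):=\sum_{i\in J}2^i$. As the $a_i$ commute up to scalars, there are scalars $b_J$ such that $\Phi(X)=\sum_Jb_J\,a_JXa_{J^c}$ and
\[
\Phi_{10}(X)=\sum_Jb_JR^{e(J)}a_JXa_{J^c},\qquad\Phi_{01}(X)=\sum_Jb_JR^{e(J^c)}a_JXa_{J^c}. \]
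Not all $b_J$ vanish, because $\Phi\neq0$. The exponents $e(J)$ are distinct, and each map $X\mapsto a_JXa_{J^c}$ is a surjective isometry. For large $R$, one term in each sum has norm greater than the sum of the norms of the others. Both $\Phi_{10}$ and $\Phi_{01}$ are then invertible, and the two remaining equations can be solved.
\end{pf}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sums of commutators} \label{section4}

\subsection{}
By Theorems~\ref{general} and~\ref{noncyclic}, it remains to consider multilinear polynomials which are both sums of commutators and sums of two products. We first put these into a normal form. We call $f$ a \textbf{multilinear commutator} if $f=[g,h]$, where $g$ and $h$ are multilinear in disjoint, non-empty sets of variables. The following lemma is an instance of Cohn's weak algorithm~\cite[Chapter 2]{Cohn}.

\begin{lem} \label{weak}
Let $f$ be multilinear and a sum of two products. Then $f=g_1h_1+g_2h_2$, where $g_k$ and $h_k$ are (possibly zero) multilinear polynomials in complementary, non-empty sets of variables $S_k$ and $S_k^c$.
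\end{lem}

\begin{pf}
Order the multidegrees first by total degree and then lexicographically. Write $\bar g$ for the component of $g$ of highest multidegree. Start from any representation $f=g_1h_1+g_2h_2$ in which the factors have no constant term. If one of the products is zero, or if $\bar g_1\bar h_1+\bar g_2\bar h_2\neq0$, then $f=\bar f$ is one of the products $\bar g_k\bar h_k$ or their sum, and we are done.

Otherwise $\bar g_1\bar h_1=-\bar g_2\bar h_2\neq0$, and we may suppose that $\deg\bar g_1\geq\deg\bar g_2$. Comparing the terms which end in a fixed word of $\bar h_1$, we find that $\bar g_1=\bar g_2e$ for some multihomogeneous $e$. Replace $g_1$ by $g_1-g_2e$ and $h_2$ by $h_2+eh_1$. This lowers the multidegree of $g_1$ and leaves $g_2$ unchanged, so the process terminates.
\end{pf}

\begin{prop} \label{normal}
Let $f\neq0$ be multilinear, a sum of commutators and a sum of two products. Suppose that $f$ is not a multilinear commutator. After reversing all words if necessary, $f$ has one of the forms
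\begin{align}
f&=\sum_{p,q}c_{pq}\,(g\,p\,h\,q-h\,q\,g\,p), \label{formA}\\
f&=\sum_{p,q;\ |q|\geq1}c_{pq}\,(g\,p\,h\,q-q\,g\,p\,h). \label{formB}
\end{align}
Here $g$ and $h$ are non-zero and multilinear in disjoint, non-empty sets of variables. The sums run over pairs of words for which $pq$ is an ordering of the remaining variables, and the matrix $[c_{pq}]$ has rank at least two.
\end{prop}

\begin{pf}
Take $g_k$, $h_k$ and $S_k$ from Lemma~\ref{weak}. The quotient of the free algebra by the span of the commutators has the cyclic words as a basis. We write $\langle\,\cdot\,\rangle$ for the quotient map. If $S$ is a proper, non-empty arc of a cyclic ordering, then exactly one rotation of that ordering begins with $S$. So $\langle\,\cdot\,\rangle$ is injective on the span of the orderings which begin with $S$.

Since $f\neq0$ and $\langle f\rangle=0$, it follows that $S_1\neq S_2$ and that
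\[
c:=\langle g_1h_1\rangle=-\langle g_2h_2\rangle\neq0. \]
Both $S_1$ and $S_2$ are thus arcs of every cyclic word occurring in $c$. We recover $g_1h_1$ and $-g_2h_2$ by cutting $c$ at the start of these arcs.

\smallskip
\noindent$\bullet$ \emph{Suppose that $S_1\cap S_2=\varnothing$.} Each cyclic word in $c$ is uniquely of the form $\langle w_1pw_2q\rangle$, where $w_k$ is an ordering of $S_k$. Its coefficient depends on $w_1$ only through a factor given by $g_1$, and on $w_2$ only through a factor given by $g_2$. Hence $c=\sum c_{pq}\langle g_1pg_2q\rangle$, which gives~\eqref{formA}.

\smallskip
\noindent$\bullet$ \emph{Suppose that $S_1^c\cap S_2^c=\varnothing$.} Reversing all words leads to the previous case.

\smallskip
\noindent$\bullet$ \emph{Suppose that the sets are nested,} say $S_2\subset S_1$. The same argument, applied to the disjoint arcs $S_2$ and $S_1^c$, gives $c=-\sum c_{pq}\langle g_2ph_1q\rangle$. We obtain~\eqref{formB} with $g=g_2$ and $h=h_1$, since the terms with $q$ empty cancel.

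\smallskip
\noindent$\bullet$ \emph{Otherwise,} the sets $I_1=S_1\cap S_2$, $I_2=S_1\setminus S_2$, $I_3=S_1^c\cap S_2^c$ and $I_4=S_2\setminus S_1$ are all non-empty. They are arcs of every cyclic word in $c$, and they appear in the order $I_1I_2I_3I_4$ or $I_2I_1I_4I_3$. Every word of $g_1$ is combined with every word of $h_1$, so only one of the two orders occurs. Interchanging the two products if necessary, we may assume that it is the first.

Viewed as a tensor with four legs, $c$ factors across both $I_1I_2\,|\,I_3I_4$ and $I_4I_1\,|\,I_2I_3$. It is therefore an elementary tensor, say $c=\langle e_1e_2e_3e_4\rangle$. Then $f=[e_1e_2e_3,e_4]$, contrary to hypothesis.

\smallskip
Finally, suppose that $[c_{pq}]$ has rank one, so that $\sum c_{pq}\,p\otimes q=P\otimes Q$. Then~\eqref{formA} equals $[gP,hQ]$ and~\eqref{formB} equals $[gPh,Q]$. Both are multilinear commutators, so the rank is at least two.
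\end{pf}

\subsection{} \label{fock}
Fix a matrix $[c_{pq}]$ as in Proposition~\ref{normal}. Represent a new letter $y$, and the variables which occur in $p$ and $q$, by isometries on $\cH$ with mutually orthogonal ranges. We require these ranges to span a subspace of infinite codimension. We identify polynomials in these letters with the corresponding operators.

Give the polynomials the inner product for which the words are orthonormal. If $a$ and $b$ are homogeneous of the same degree, then $b^*a=\langle a,b\rangle I$. If they are homogeneous and do not involve $y$, then
\begin{equation} \label{marker}
(by)^*(ay)=\langle a,b\rangle I,
\end{equation}
whatever their degrees.

Put $\omega:=\sum c_{pq}\,pyq$, and let $\mathcal W$ be the span of all the words $pyq$. We substitute $y$ for $h$, and we substitute an operator $X=Y\theta^*$ for $g$, where $\theta\in\mathcal W$ and $\langle\omega,\theta\rangle=1$. The right-hand side of~\eqref{formA} or~\eqref{formB} becomes $Y-\cE_\theta(Y)$, where
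\[
\cE_\theta(Y)=\sum c_{pq}\,yq\,Y\theta^*p\qquad\text{or}\qquad\cE_\theta(Y)=\sum c_{pq}\,q\,Y\theta^*py, \]
respectively.

\begin{prop} \label{contract}
In both cases, $\theta$ can be chosen so that $\cE_\theta:\bofh\to\bofh$ has spectral radius less than one.
\end{prop}

\begin{pf}
\step{one}
We begin with~\eqref{formB}. The matrix $[c_{pq}]$ is a direct sum of blocks, indexed by the set of letters of $p$. Taking the singular value decomposition of each block, we may write
\[
\omega=\sum_{k=1}^rs_kP_kyQ_k,\qquad s_k>0,\quad r\geq2. \]
Here $(P_k)_k$ and $(Q_k)_k$ are orthonormal families of multilinear polynomials, and each $Q_k$ has positive degree. Let $\theta:=r^{-1}\sum_ks_k^{-1}P_kyQ_k$. Then $\langle\omega,\theta\rangle=1$, and~\eqref{marker} gives
\[
\cE_\theta(Y)=\frac1r\sum_{k=1}^rQ_kYQ_k^*. \]

We may suppose that $\deg Q_1\leq\deg Q_2$. If the degrees agree, then $Q_1^*Q_2=0$. If not, then $Q_1^*Q_2$ is a polynomial without constant term in letters which do not occur in $Q_1$, and so $Q_1^*Q_1^*Q_2=0$. In either event the isometries $Q_1^2$ and $Q_2^2$ have orthogonal ranges. Since $\cE_\theta$ is completely positive,
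\[
\|\cE_\theta^2\|=\|\cE_\theta^2(I)\|\leq1-r^{-2}<1. \]

\step{two}
Now consider~\eqref{formA}. Here
\[
\cE_\theta(Y)=\sum_pU_pYV_p^*,\qquad\text{where }U_p:=\sum_qc_{pq}\,yq\text{ and }V_p:=p^*\theta. \]
Both $U_p$ and $V_p$ are homogeneous polynomials. Let $p_0$ be a shortest word with $U_{p_0}\neq0$, and put
\[
Q:=U_{p_0}/\|U_{p_0}\|,\qquad\theta_0:=p_0U_{p_0}/\|U_{p_0}\|^2. \]
Then $\langle\omega,\theta_0\rangle=1$. Since $p^*\theta_0=0$ unless $p$ is a prefix of $p_0$, the choice of $p_0$ gives $\cE_0(Y):=\cE_{\theta_0}(Y)=QYQ^*$.

Let $\omega_0:=\big(\sum_p\langle U_p,Q\rangle p\big)Q\in\mathcal W$. Its coefficient matrix has rank one, so $\omega$ is not a multiple of $\omega_0$. Choose $\theta_1\in\mathcal W$ with
\[
\langle\omega,\theta_1\rangle=1\qquad\text{and}\qquad\langle\omega_0,\theta_1\rangle=0, \]
and set $\cE_1:=\cE_{\theta_1}$. We shall take $\theta=(1-\delta)\theta_0+\delta\theta_1$ for a small $\delta>0$.

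\step{three}
Call a homogeneous polynomial $W$ of positive degree \textbf{deviant} if either
\begin{itemize}
\item $W=yW'$, where $W'$ does not involve $y$, and $\langle W,Q\rangle=0$; or
\item none of the words of $W$ begins with $y$.
\end{itemize}
For deviant $W$ and $k\geq1$, the operators $Q^jWQ^{k-1-j}$, $0\leq j<k$, have mutually orthogonal ranges. In the first case this follows from $(Wy)^*(Qy)=0$, which holds by~\eqref{marker}, since both $Q$ and $W$ begin with $y$. In the second case it follows from $W^*Q=0$.

Each $U_p$, and each $V_p=p^*\theta_1$, is a multiple of $Q$ plus a sum of deviant polynomials. When we expand $\cE_1$ accordingly, the coefficient of $QYQ^*$ is
\[
\sum_p\langle U_p,Q\rangle\langle Q,p^*\theta_1\rangle=\langle\omega_0,\theta_1\rangle=0. \]
So $\cE_1$ is a finite sum of maps $Y\mapsto UYV^*$ in which at least one of $U$ and $V$ is deviant.

Consider the row $(Q^jUQ^{k-1-j})_{0\leq j<k}$. Its norm is at most $\sqrt k\,\|U\|$ in general, and at most $\|U\|$ when $U$ is deviant. The same holds for $V$. Consequently there is a constant $C$ such that, for all $k\geq1$,
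\[
\Big\|\sum_{j=0}^{k-1}\cE_0^j\,\cE_1\,\cE_0^{k-1-j}\Big\|\leq C\sqrt k. \]

Now let $0<\varepsilon<1$, $\delta:=\varepsilon/k$ and $b:=\|\cE_1\|$. Expanding the $k^{th}$ power of $\cE_\theta=(1-\delta)\cE_0+\delta\cE_1$ according to the number of factors $\cE_1$, we obtain
\[
\|\cE_\theta^k\|\leq e^{-\varepsilon}+\frac{C\varepsilon}{\sqrt k}+\big(e^{b\varepsilon}-1-b\varepsilon\big). \]
The right-hand side is less than one if $\varepsilon$ is small and $k$ is then chosen large.
\end{pf}

\subsection{Proof of Theorem~\ref{main}}
We prove the following statement by induction on the degree: $f(\bofh)=\fc(\bofh)$ if $f$ is a multilinear commutator, and $f(\bofh)=\bofh$ otherwise. This is clear in degree one. Let $f$ have degree $d\geq2$. By the induction hypothesis, every element of $\fc(\bofh)$ is a value of every non-zero multilinear polynomial of smaller positive degree.

Suppose that $f=[g,h]$ is a multilinear commutator. Clearly $f(\bofh)\subseteq\fc(\bofh)$. Conversely, let $T=[A,B]$. By Theorem~\ref{BP}, we may subtract scalars from $A$ and $B$ so that both belong to $\fc(\bofh)$. Then $A$ is a value of $g$ and $B$ is a value of $h$. As $g$ and $h$ have no variable in common, $T$ is a value of $f$.

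Now suppose that $f$ is not a multilinear commutator. By Theorems~\ref{general} and~\ref{noncyclic}, we may assume that $f$ is a sum of two products and a sum of commutators. Reversing all words replaces $f(\bofh)$ by the set of its transposes, so we may also assume that $f$ has the form~\eqref{formA} or~\eqref{formB}.

Given $T\in\bofh$, Proposition~\ref{contract} provides $\theta$ and $Y$ with $Y-\cE_\theta(Y)=T$. The operators $X=Y\theta^*$ and $y^*$ have infinite-dimensional kernels, so neither $X$ nor $y$ is Fredholm. By Theorem~\ref{BP}, both belong to $\fc(\bofh)$. Hence $X$ is a value of $g$ and $y$ is a value of $h$. The variables of $g$, those of $h$ and the remaining variables form disjoint sets, and so Paragraph~\ref{fock} shows that $T$ is a value of $f$. This completes the induction.

Finally, if $f=[g,h]$ for arbitrary polynomials $g$ and $h$, then $I\notin f(\bofh)$. By what we have just proved, $f$ must be a multilinear commutator, and the theorem follows. \hfill$\Box$

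%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding remarks} \label{section5}

Wielandt's theorem and the proof just given yield a converse to that theorem.

\begin{cor} \label{converse}
Let $f$ be a non-zero multilinear polynomial of positive degree. The following are equivalent.
\begin{enumerate}
\item[(a)] The equation $f=1$ has a solution in some non-zero unital Banach algebra.
\item[(b)] $f(\bofh)=\bofh$.
\item[(c)] $f$ is not a multilinear commutator.
\end{enumerate}
\end{cor}

\begin{eg}
Condition (c) is easy to check. Every word of a multilinear commutator begins with all of $S$ or with all of $S^c$, for a fixed proper, non-empty set $S$ of variables. In degree $d\geq3$, therefore, a polynomial in which all $d!$ orderings occur is never a multilinear commutator. In particular, the standard polynomial
\[
\sum_{\pi}\mathrm{sgn}(\pi)\,x_{\pi(1)}\cdots x_{\pi(d)} \]
is surjective on $\bofh$ for every $d\neq2$.

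Similarly, all six orderings occur in $[x,[y,z]]+\lambda[y,[x,z]]$ unless $\lambda\in\{0,-1\}$. This polynomial is thus surjective for all other $\lambda$. For the two exceptional values it equals $[x,[y,z]]$ or $[[x,y],z]$, and its set of values is $\fc(\bofh)$.
\end{eg}

Theorem~\ref{general} also gives a Waring-type result for $\bofh$, of the kind studied in~\cite{Bresar, BS}, with at most three summands.

\begin{cor} \label{waring}
Let $f$ be any non-constant polynomial, and let $\lambda_1,\lambda_2,\lambda_3$ be non-zero scalars. Then
\[
\bofh=\lambda_1f(\bofh)+\lambda_2f(\bofh)+\lambda_3f(\bofh). \]
If the leading form of $f$ is not a product of two non-constant polynomials, then the first two summands suffice.
\end{cor}

\begin{pf}
We may assume that $\deg f\geq2$. Let $F$ be the matrix attached to the leading form of $f$ as in Paragraph~\ref{setup}. Its inner rank is at least one, and it is at least two under the additional hypothesis. Form the sum of the polynomials $\lambda_jf$, written in disjoint sets of variables. The matrix attached to the leading form of this sum is block diagonal, with blocks $\lambda_jF$. By Theorem~\ref{CA}, it has rank at least $3n$ at some tuple of $n\times n$ matrices. Its inner rank therefore exceeds two, and Theorem~\ref{general} applies.
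\end{pf}

\subsection{}
When multilinearity is dropped, Theorem~\ref{general} leaves open only those polynomials whose leading form is a sum of two products. Other obstructions do occur among them. For example, a Fredholm value of $x^2$ has even index, as does a Fredholm commutator of square-zero operators~\cite{MRZ2}. Our arguments also give no control over the similarity classes of the operators substituted into $f$. In particular, they do not describe the commutators of nilpotent operators, about which Marcoux, Radjavi and Zhang ask in~\cite{MRZ2}. We close with two questions.
\begin{itemize}
\item For which homogeneous polynomials $f$ does the equation $f=I$ have a solution in $\bofh$?
\item Do two summands always suffice in Corollary~\ref{waring}?
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
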